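\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\o}{{\mathcal O}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\et}{\mathrm{\acute et}}

\begin{document}

\title{Hulls for non-projective morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
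\maketitle

On a scheme of finite type over a field, every coherent sheaf $F$ has a canonical $S_2$ replacement $F\to F^{[**]}$, its {\it hull}. For a torsion free sheaf on a normal variety this is the double dual. Given a morphism $f:X\to S$ and a coherent sheaf $F$ on $X$, one says that $F$ {\it has a hull} if the hulls of the fibers $F_s$ fit together into a sheaf that is flat over $S$ (\ref{hull.defn}). The base changes $T\to S$ after which this happens form a functor $\Hull(F)$. Our starting point is the following.

\begin{thm}[Koll\'ar] \cite[Thm.~21]{Kol08}\label{kollar.thm}
If $f$ is projective, then $\Hull(F)$ is represented by a locally closed decomposition of $S$.
\end{thm}

For proper $f$, Koll\'ar and Lieblich show that $\Hull(F)\to S$ is a surjective monomorphism of finite type \cite[Thm.~41]{Kol08}. Both proofs use the moduli space of husks, which is a global object, and \cite{Kol08} asks for a local version.

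Our first result describes $\Hull(F)$ with no assumption on $F$ and with no properness assumption on $f$. A more precise form is (\ref{main.thm}).

\begin{thm}\label{intro.main}
Let $f:X\to S$ be a finite type morphism of Noetherian schemes and $F$ a coherent sheaf on $X$. There is an unramified morphism of finite type $H\to S$ such that, for every $T\to S$, the following are equivalent.
\begin{enumerate}
\item The pull-back of $F$ to $X\times_ST$ has a hull.
\item $H\times_ST\to T$ is \'etale.
\end{enumerate}
\end{thm}

If $H\to S$ is a locally closed decomposition, then (2) says that $T\to S$ factors through $H$, as in (\ref{kollar.thm}). In general nothing more can be said about $H$, since every unramified morphism of finite type occurs (\ref{basic.exmp}). The proof also gives the local version, for every coherent sheaf over a Henselian base (\ref{local.thm}). From (\ref{intro.main}) we get a necessary and sufficient condition for $\Hull(F)$ to be representable (\ref{rep.thm}).

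The second result recovers the full conclusion of (\ref{kollar.thm}) when only the locus where the hull fails to exist is projective. An obstruction in $H^1_{\et}(S,\z)$ appears.

\begin{thm}\label{intro.lcd}
Let $f$ and $F$ be as in (\ref{intro.main}). Assume that $F$ has a hull outside a closed subscheme $Z\subset X$ that is proper over $S$. Then $\Hull(F)$ is represented by a locally closed decomposition of $S$ in each of the following cases.
\begin{enumerate}
\item $Z\to S$ is projective and $H^1_{\et}(S,\z)=0$; for instance, $S$ is normal.
\item $f$ is proper and some line bundle on $X$ is relatively ample on $Z$; for instance, $Z\to S$ is finite.
\item $S$ is local and Henselian, and the closed fiber of $Z$ is projective.
\end{enumerate}
Conversely, if $S$ is any Noetherian scheme with $H^1_{\et}(S,\z)\neq 0$, then there is a coherent sheaf $F$ on $\a^1_S$, invertible outside the zero section, such that $\Hull(F)\to S$ is not a locally closed decomposition.
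\end{thm}

The case $Z=X$ of (2) is (\ref{kollar.thm}). By the converse, the condition on $S$ in (1) is the best possible. We do not determine which monomorphisms occur for arbitrary proper $Z$. Already the universal flattening of a proper morphism need not be a locally closed decomposition \cite{Hir75, Kre13}.

The closest earlier work is by Lee and Nakayama \cite[Sec.~3]{LN18}. They treat reflexive sheaves on flat families that are locally free in codimension 1 on each fiber. For these they reduce the problem to the flatness of a cokernel, and obtain a local version and, under a properness assumption, representability. Their idea is used in (\ref{two.step.prop}.2). A local version over complete rings, for sheaves that are flat in codimension 1 on each fiber, is in \cite[Chap.~9]{Kol23}. For flatness in place of hulls, the analogs of (\ref{local.thm}) and (\ref{rep.thm}) are \cite[I.4.1.2]{RG71} and \cite[Thm.~2]{Mur65}; see also \cite[Sec.~1]{Ryd25}.

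To prove (\ref{intro.main}) we write the existence of a hull as two successive flatness conditions, and apply the d\'evissage of \cite{RG71} to each. For (\ref{intro.lcd}) we use that, although the fibers have no Hilbert polynomials, the {\it jump} of the Hilbert polynomial along a specialization still makes sense. The functions with these jumps form a torsor, much like the dimension torsor of \cite{Dri06}. Once it is trivial, the ordering of polynomials introduced in \cite{Kol08} finishes the proof.

\subsection*{Hulls}

\begin{say}[Notation]
Throughout, $S$ is Noetherian, $f:X\to S$ is of finite type and $F$ is coherent on $X$. We fix an integer $n\geq 0$ such that $\dim\supp F_s\leq n$ for every $s\in S$. Base changes $T\to S$ are taken with $T$ locally Noetherian and are denoted by subscripts.

For $x\in X_T$, let $d(x)$ be the dimension of the closure of $x$ in its fiber. We set $\dim\emptyset=-\infty$ and $\depth 0=\infty$. A {\it trait} is the spectrum of a DVR; its points are $0$ and $\eta$. {\it Projective} means proper with a relatively ample line bundle. A {\it locally closed decomposition} is a morphism that is bijective on geometric points and is a locally closed embedding on each connected component.
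\end{say}

\begin{defn}\label{hull.defn}
If $S$ is the spectrum of a field, a map of coherent sheaves $q:F\to G$ is a {\it hull} if
\begin{enumerate}
\item $\dim\ker q\leq n-1$ and $\dim\coker q\leq n-2$, and
\item $\depth G_x\geq\min\{2,n-d(x)\}$ for every $x\in X$.
\end{enumerate}
It exists by \cite[15--16]{Kol08} and is denoted by $F^{[**]}$. It is $0$ if $\dim F<n$. If $X$ is smooth of pure dimension $n$, it is $F^{**}$.

For general $S$, a map of coherent sheaves $q:F\to G$ is a {\it hull} if $G$ is flat over $S$ and every $q_s$ is a hull. Any base change of a hull is a hull. We let $\Hull(F)(T)$ be a point if $F_T$ has a hull, and empty otherwise.

We keep $n$ fixed and allow zero fibers so that the notion is local on $X$. In \cite{Kol08} the fibers are required to have dimension exactly $n$, and $n$ may vary. This makes no difference for proper $f$. Indeed, then $\dim F_s\leq n$ is an open condition on $s$, and the set of points over which a hull is nonzero is open and closed.
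\end{defn}

\begin{lem}\label{basic.lem}
\begin{enumerate}
\item Let $F\to G$ be a hull, $B\subset X$ a closed subset of fiber dimension $\leq n-2$ and $j:X\setminus B\to X$ the inclusion. Then $G=j_*j^*G$.
\item If $F\to G$ and $F'\to G'$ are hulls, then every map $F\to F'$ extends uniquely to $G\to G'$. In particular, hulls are unique.
\item Let $p:X'\to X$ be smooth and surjective, of relative dimension $r$. Then $F$ has a hull iff $p^*F$ has one, with $n+r$ in place of $n$.
\item Let $\pi:X\to Y$ be a finite morphism of finite type $S$-schemes. Then $F$ has a hull iff $\pi_*F$ has one.
\end{enumerate}
\end{lem}

Proof. By flatness, $\depth G_x\geq\depth (G_s)_x$ \cite[23.3]{Mat86}. This gives (1). It also shows that $G$ has no nonzero sections supported on a closed set of fiber dimension $\leq n-1$.

For (2), let $B$ be the union of the supports of the cokernels of the two hulls, and $B'$ the union of $B$ and the supports of their kernels. Outside $B$ the kernels commute with base change, so $B'$ has fiber dimension $\leq n-1$. Thus $G=j_*j^*\bigl(F/H^0_{B'}(F)\bigr)$, and the same holds for $G'$. This implies (2); compare \cite[Lem.~18]{Kol08}.

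By the depth formula \cite[23.3]{Mat86}, a map $q$ is a hull iff $p^*q$ is. By (2), a hull of $p^*F$ carries a canonical descent datum. This proves (3).

Similarly, $q$ is a hull iff $\pi_*q$ is. By (2), a hull of $\pi_*F$ is a $\pi_*\o_X$-module, which proves (4). \qed

\subsection*{Hulls and flatness}

\begin{defn}\label{cond.defn}
A {\it local condition} $\cP$ on $X/S$ assigns to every $T\to S$ an open subset $\cP(T)\subset X_T$. We require that, for $T'\to T$, the preimage of $\cP(T)$ be contained in $\cP(T')$, with equality if $T'\to T$ is \'etale.

By (\ref{basic.lem}), there is a largest open set $\cH(T)\subset X_T$ on which $F_T$ has a hull, and $\cH=\cH(F)$ is a local condition. For a coherent sheaf $M$, the open sets where $M_T$ is flat over $T$ form a local condition $\cF(M)$.

Let $\cP_d(T)$ be the set of those $x\in X_T$ such that $\cP(T)$ contains every generization $y$ of $x$ in its fiber with $d(y)\geq d$. If $B=X_T\setminus\cP(T)$, then the complement of $\cP_d(T)$ is the set of points where the local fiber dimension of $B\to T$ is $\geq d$. It is closed by \cite[IV.13.1.3]{EGA}, so $\cP_d$ is again a local condition. Note that $\cP\subset\cP_d$, with equality if $d\leq 0$.
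\end{defn}

\begin{say}[Transposes]\label{transp.say}
Let $X$ be affine and flat over $S$, and $M$ a coherent sheaf. A presentation $P_1\to P_0\to M\to 0$ by finite free sheaves gives an exact sequence
$$
0\to M^*\to P_0^*\to P_1^*\to D(M)\to 0.
$$
If we pull back the presentation, then $D(M_T)=D(M)_T$. For $x\in X_s$ the sequence shows that
$$
\tor_1^{\o_{S,s}}\bigl(D(M)_x,k(s)\bigr)=\coker\bigl[(M^*)_x\to ((M_s)^*)_x\bigr].
$$
So $D(M)$ is flat at $x$ iff $M^*\to (M_s)^*$ is onto at $x$. On the open set where $D(M)$ is flat, $M^*$ is flat and its fibers are the $(M_s)^*$.
\end{say}

\begin{prop}\label{two.step.prop}
Let $X$ be affine and smooth over $S$, of relative dimension $n$.
\begin{enumerate}
\item $\cH_{n-1}=\cF_{n-1}\bigl(D(F)\bigr)$.
\item If $\cH_{n-1}(S)=X$, then $\cH=\cF\bigl(D(F^*)\bigr)$.
\end{enumerate}
\end{prop}

Proof. Take $y\in X_T$ over $t$ with $d(y)\geq n-1$. Then $\o_{X_t,y}$ is regular of dimension $\leq 1$. Hence a flat sheaf with reflexive fibers is free at $y$.

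Assume that $D(F)_T$ is flat at $y$. By (\ref{transp.say}), near $y$ the sheaf $(F_T)^*$ is locally free and commutes with restriction to fibers. So $F_T\to (F_T)^{**}$ is a hull near $y$. Conversely, let $F_T\to G$ be a hull near $y$. As $G$ is free at $y$, the map $G^*\to (G_t)^*=(F_t)^*$ is onto at $y$. It factors through $(F_T)^*$, so $D(F)_T$ is flat at $y$. This proves (1).

For (2), let $U\subset X$ be the open set where $F$ has a locally free hull $G$. By assumption and the first paragraph, $B:=X\setminus U$ has fiber dimension $\leq n-2$. Set $E:=F^*$. Since $\o_X$ is its own hull, $E|_U=G^*$ by (\ref{basic.lem}.2). The pairing of $F$ and $E$ gives maps $F_T\to (E_T)^*$, which are hulls on $U_T$. In particular $F_t\to (E_t)^*$ is a hull on all of $X_t$, since $(E_t)^*$ is reflexive.

By (\ref{transp.say}), $F_T\to (E_T)^*$ is therefore a hull wherever $D(E)_T$ is flat. Conversely, let $G'$ be a hull of $F_T$ on an open set. Both $G'$ and $(E_T)^*$ equal the push-forward of $G_T$ across $B_T$, by (\ref{basic.lem}.1) applied to $G'$ and to $\o_{X_T}$. Thus $G'=(E_T)^*$ there. So $(E_T)^*\to (E_t)^*=G'_t$ is onto, and $D(E)_T$ is flat. \qed

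\subsection*{Charts}

\begin{defn}\label{chart.defn}
Let $\cP$ be a local condition and $x\in X$. A {\it chart} for $\cP$ at $x$ is an unramified morphism of finite type $H\to S$, together with a point $v\in X_H$ over $x$, such that the following hold for every $T\to S$.
\begin{enumerate}
\item $v\in\cP(H)$.
\item If $t\in T$ and $X_t\subset\cP(T)$, then $H_T\to T$ is flat at every point over $t$.
\item If $w\in X\times_SH\times_ST$ maps to $v$ and to a point of $\cP(T)$, then $H_T\to T$ is flat at the image of $w$.
\end{enumerate}
If only (2) and (3) hold, we call $(H,v)$ a {\it partial chart}. For example, $(H,v)$ is a partial chart whenever $H\to S$ is \'etale. A partial chart for $\cP_d$ is one for $\cP$. We may always shrink $H$ and assume that it is affine.
\end{defn}

\begin{say}[Reduction steps]\label{red.say}
{\ }

(\ref{red.say}.1) Let $(H,v)$ be a partial chart for $\cP$ at $x$. Let $X'\to X_H$ be of finite type and $v'\in X'$ a point over $v$. Taking preimages of $\cP$ defines a local condition $\cP'$ on $X'/H$. {\it If $(H',v'')$ is a chart for $\cP'$ at $v'$, then $H'\to S$, with the image of $v''$, is a chart for $\cP$ at $x$.}

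Indeed, (\ref{chart.defn}.1) is clear. For the other two conditions, factor $H'_T\to T$ as
$$
H'\times_HH_T\to H_T\to T.
$$
The second map is flat at the relevant points since $(H,v)$ is a partial chart. The preimage of $\cP(T)$ in $X'\times_HH_T$ lies in $\cP'(H_T)$. So the first map is flat at the relevant points by the chart property of $H'$, applied to the $H$-scheme $H_T$. (For (\ref{chart.defn}.3), first lift $w$ to a point over $v''$.)

(\ref{red.say}.2) Let $\pi:X\to Y$ be finite and $y=\pi(x)$. Assume that $x$ is the only point over $y$ and that $k(x)/k(y)$ is purely inseparable. Let $\pi_*\cP(T)$ be the complement of $\pi(X_T\setminus\cP(T))$. {\it Then a chart for $\pi_*\cP$ at $y$ gives a chart for $\cP$ at $x$.}

This holds since, after any base change, each point over $y$ has exactly one preimage. Note that $\pi_*\cF_d(M)=\cF_d(\pi_*M)$, and $\pi_*\cH(F)=\cH(\pi_*F)$ by (\ref{basic.lem}.4).

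(\ref{red.say}.3) Let $x\in X_s$ and $\dim_x\supp M_s\leq m$. Let $\cP$ be $\cF_d(M)$, or $\cH(M)$ with $m=n$. {\it In looking for a chart at $x$, we may assume that $X$ is affine and smooth over $S$, of relative dimension $m$.}

If $x\notin\supp M$, then $(S,x)$ is a chart. Otherwise, by (\ref{red.say}.1), we may replace $X$ by a small affine neighborhood of $x$ in the scheme-theoretic support of $M$. Noether normalization of $X_s$ then gives, after shrinking, a quasi-finite morphism $X\to\a^m_S$. Over the strict Henselization of $\a^m_S$ at the image of $x$, the localization of $X$ at a point over $x$ is open and finite \cite[IV.18.5.11]{EGA}. This descends to an affine \'etale neighborhood $Y\to\a^m_S$. We get an \'etale neighborhood $(X',x')$ of $x$ and a finite morphism $X'\to Y$ as in (\ref{red.say}.2). Now apply (\ref{red.say}.1--2).
\end{say}

The next proof is the d\'evissage of \cite{RG71}, keeping track of nearby fibers.

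\begin{prop}\label{flat.chart.prop}
For every coherent sheaf $M$ and every $d$, the condition $\cF_d(M)$ has a chart at every point $x\in X$.
\end{prop}

Proof. We may assume that $d\geq 0$. Let $s=f(x)$. We use induction on $m:=\dim_x\supp M_s$. If $m<d$, then $(S,x)$ is a chart, so assume that $m\geq d$.

By (\ref{red.say}.3), we may assume that $X\to S$ is smooth of relative dimension $m$. After an \'etale base change, there is a section that meets the connected component of $x$ in its fiber. The union of the components of the fibers that meet the section is open \cite[IV.15.6.5]{EGA}. So we may assume that $S=\spec A$, $X=\spec R$ and all fibers are geometrically integral. Then $R$ is a projective $A$-module \cite[I.3.3.1]{RG71}. We write $\xi_t$ for the generic point of a fiber $X_t$.

Choose $\alpha:\o_X^a\to M$ such that $\alpha_s$ is bijective at $\xi_s$. Let $K\subset R^a$ be its kernel and $Q$ its cokernel. Since $f$ is open, after shrinking $S$ we may assume that $Q$ vanishes at the generic point of every fiber. Let $I\subset A$ be generated by all $\lambda(\kappa)$, where $\kappa\in K$ and $\lambda\in\Hom_A(R^a,A)$. By projectivity, for any $A$-algebra $A'$, the map $K\to R^a\otimes_AA'$ is zero iff $IA'=0$. Set $H:=\spec A/I$.

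Take $t\in T$ and $A'=\o_{T,t}$. The associated points of $R\otimes_AA'$ are generic points of fibers, and all of these specialize to $\xi_t$. So $R\otimes_AA'$ injects into $\o_{X_T,\xi_t}$. At $\xi_t$, the map $\alpha_T$ is onto and its kernel is generated by the image of $K$. Therefore
$$
\alpha_T\mbox{ is bijective at }\xi_t\quad\Longleftrightarrow\quad I\o_{T,t}=0.
\eqno{(\ref{flat.chart.prop}.1)}
$$
In particular, $s\in H$.

Suppose that $t\in H_T$ and that $\cF_d(M)(T)$ meets $X_t$. Since $m\geq d$, the sheaf $M_T$ is flat at $\xi_t$. By (\ref{flat.chart.prop}.1) applied to $\spec k(t)$, the map $\alpha_t$ is bijective at $\xi_t$. By flatness so is $\alpha_T$. Thus $I\o_{T,t}=0$ and $H_T\to T$ is an isomorphism near $t$. This shows that $(H,x)$ is a partial chart.

For every $T\to H$, the maps $\alpha_T$ and $\alpha_t$ are injective by (\ref{flat.chart.prop}.1). Hence $M_T$ and $Q_T$ are flat at the same points \cite[22.5]{Mat86}. So $\cF_d(M_H)=\cF_d(Q_H)$. Since $\dim\supp Q_s<m$, we are done by induction and (\ref{red.say}.1). \qed

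\medskip
An unramified morphism of finite type is \'etale iff it is flat. Thus the next result contains (\ref{intro.main}).

\begin{thm}[Flattening for hulls]\label{main.thm}
The condition $\cH$ has a chart at every point of $X$. Moreover, there is a separated, unramified morphism of finite type $H\to S$ such that, for every $T\to S$ and $t\in T$, the following are equivalent.
\begin{enumerate}
\item $F_T$ has a hull in a neighborhood of $X_t$.
\item $H_T\to T$ is flat at every point over $t$.
\end{enumerate}
\end{thm}

Proof. To find a chart at $x$, we may assume by (\ref{red.say}.3) that $X$ is affine and smooth of relative dimension $n$. By (\ref{two.step.prop}.1) and (\ref{flat.chart.prop}), $\cH_{n-1}$ has a chart $(H_1,v_1)$ at $x$. This is a partial chart for $\cH$. Let $X'\subset\cH_{n-1}(H_1)$ be an affine neighborhood of $v_1$. On $X'/H_1$, the condition $\cH$ is the flatness of a coherent sheaf by (\ref{two.step.prop}.2). So it has a chart at $v_1$, and (\ref{red.say}.1) gives a chart at $x$.

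Now choose an affine chart $H_x$ for each $x\in X$. The image of $\cH(H_x)\to X$ is constructible and contains $x$. Since $X$ is compact in the constructible topology, finitely many of these images cover $X$. Let $H$ be the disjoint union of the corresponding $H_x$.

Then (1) implies (2) by (\ref{chart.defn}.2). Assume (2) and take $z\in X_t$. As $\cH(H)\to X$ is onto, there is a point $w\in X\times_SH\times_ST$ that maps to $z$ and into $\cH(H)$. Thus $w\in\cH(H_T)$. Since $H_T\to T$ is \'etale near the image of $w$, we get that $z\in\cH(T)$. \qed

\subsection*{The local version and representability}

\begin{thm}[Local version]\label{local.thm}
Let $(S,s)$ be local and Henselian, and $W\subset X_s$ any subset. There is a closed subscheme $S_W\subset S$ such that, for every local morphism of local schemes $g:(T,t)\to (S,s)$, the following are equivalent.
\begin{enumerate}
\item $F_T$ has a hull near every point of $X_t$ that lies over $W$.
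\item $g$ factors through $S_W$.
\end{enumerate}
\end{thm}

Proof. Taking intersections, we may assume that $W=\{x\}$. Let $(H,v)$ be a chart at $x$. Since $S$ is Henselian, we can shrink $H$ so that it is local and finite over $S$.

We claim that (1) holds iff $H_T\to T$ is flat. Every closed point of $H_T$ is the image of a point $w\in X\times_SH\times_ST$ over $v$ and $t$. So (1) implies flatness by (\ref{chart.defn}.3). Conversely, every point of $X_t$ over $x$ is the image of such a $w$, and $w\in\cH(H_T)$. So (1) holds if $H_T\to T$ is \'etale.

Take a minimal presentation of the finite $\o_S$-module $\o_H$. Then $H_T\to T$ is flat iff the entries of its matrix vanish on $T$. These entries define $S_W$. \qed

\begin{thm}[Representability]\label{rep.thm}
The following are equivalent.
\begin{enumerate}
\item $\Hull(F)$ is represented by an $S$-scheme.
\item Let $T\to S$ be the spectrum of a complete local ring. If $F_{T'}$ has a hull for every Artinian closed subscheme $T'\subset T$, then so does $F_T$.
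\item For every $T\to S$, the image of $X_T\setminus\cH(T)$ in $T$ is closed.
\end{enumerate}
If they hold, $\Hull(F)\to S$ is a surjective monomorphism of finite type. They do hold if $F$ has a hull outside a closed subset that is universally closed over $S$.
\end{thm}

Proof. Compatible morphisms from all the $T'$ to a scheme come from a morphism from $T$. So (1) implies (2).

Let $H$ be as in (\ref{main.thm}). The set in (3) is the image of the non-flat locus of $H_T\to T$, hence locally constructible. If $t$ is not in it, then (2) shows that $H$ becomes flat over $\widehat\o_{T,t}$, hence over $\o_{T,t}$. So the complement is stable under generization, and (2) implies (3).

Assume (3) and take $s\in S$. By \cite[IV.18.4.7, 18.12.1]{EGA}, there is an \'etale neighborhood $(V,v)$ of $s$ such that
$$
H_V=H_1\amalg\dots\amalg H_l\amalg H',
$$
where the $H_i$ are closed subschemes of $V$ containing $v$, and $H'$ has no point over $v$. Set $\Sigma:=\bigcap H_i\subset V$. Then $H_\Sigma\to\Sigma$ is flat over $v$. By (3), we can shrink $V$ so that it is flat everywhere. If $H_T\to T$ is flat, then each $(H_i)_T$ is open in $V_T$, hence $\Sigma_T\to T$ is \'etale.

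The images of finitely many of these $\Sigma$ cover $S$, as they are constructible. Let $\Sigma$ now denote their disjoint union. It has the following two properties.
\begin{itemize}
\item $H_\Sigma\to\Sigma$ is flat.
\item If $H_T\to T$ is flat, then $\Sigma_T\to T$ is \'etale and surjective.
\end{itemize}
So $\Sigma\times_S\Sigma\rightrightarrows\Sigma$ is an \'etale equivalence relation, and its quotient represents $\Hull(F)$. The quotient is an algebraic space with a surjective monomorphism of finite type to $S$, hence a scheme \cite[Tag 0418]{Stacks}.

Finally, if $F$ has a hull outside $Z$, then $X_T\setminus\cH(T)$ is a closed subset of $Z_T$. This gives the last claim. \qed

\begin{exmp}\label{basic.exmp}
Let $X\to S$ be unramified, $F=\o_X$ and $n=0$. Then $F_T$ has a hull iff $X_T\to T$ is flat. So every $H$ occurs in (\ref{intro.main}).

If $X$ is a punctured line in $S=\a^2$, then (\ref{rep.thm}.3) fails.

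Next let $S$ be an irreducible curve with a split node. Let $X$ be its normalization with one preimage of the node removed, and $x$ the other preimage. Then $F$ has a hull over every Artinian subscheme of $X$ at $x$. These are schematically dense in the local ring of the node, over which $F$ has no hull at $x$. So (\ref{local.thm}) fails without the Henselian assumption.
\end{exmp}

\subsection*{Hilbert functions}

In this section $Z\subset X$ is a closed subscheme, proper over $S$, and $F$ has a hull $G$ on $U:=X\setminus Z$. By (\ref{rep.thm}), $\Hull(F)$ is a scheme of finite type over $S$. Let $N\geq n$ bound the fiber dimension of $Z$. Let $\Lambda\cong\z^{N+1}$ be the group of integer valued polynomials of degree $\leq N$.

\begin{defn}\label{pol.defn}
A {\it polarization} of $Z$ assigns a polynomial $\chi(K)\in\Lambda$ to every coherent sheaf $K$ on $Z_k$, for every field $k$ over $S$, such that
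\begin{enumerate}
\item $\chi$ is additive on exact sequences and invariant under field extensions,
\item if $K\neq0$, then $\chi(K)$ has degree $\dim K$ and positive leading coefficient,
\item $\chi$ is constant in flat families over traits.
\end{enumerate}
A relatively ample line bundle on $Z$ gives a polarization. Another source is (\ref{hens.pol.lem}). We fix a polarization. By filtering with powers of the ideal of $Z$, it extends additively to coherent sheaves on $X_k$ whose support is in $Z_k$.
\end{defn}

\begin{say}[Models]\label{model.say}
A {\it model} over $T$ is a coherent sheaf $M$ on $X_T$ with an isomorphism $M|_{U_T}\cong G_T$. Maps of models are required to be the identity on $G_T$. For a point $t$, the sheaf $F_t^{[**]}$ is a model. Over a trait there is always a flat model: extend $G_T$ and divide by the torsion.

For a map $u$ of models over a field, set $e(u):=\chi(\ker u)-\chi(\coker u)$. This is additive under composition. Any finite set of models receives maps from a common model $W$: extend the diagonal to a coherent subsheaf of their direct sum. Thus
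$$
\chi(M,M'):=e(W\to M')-e(W\to M)
$$
is independent of $W$, and $\chi(M,M')+\chi(M',M'')=\chi(M,M'')$. It plays the role of $\chi(M)-\chi(M')$, whose two terms are not defined.

(\ref{model.say}.1) {\it If $M,M'$ are flat models over a trait $T$, then $\chi(M_0,M'_0)=\chi(M_\eta,M'_\eta)$.}

To see this, let $\tau$ be a uniformizer. For $K$ coherent on $X_T$ and supported on $Z_T$, we have
$$
\chi(K_\eta)=\chi(K/\tau K)-\chi(\ker\tau|_K).
$$
Indeed, both sides are additive, and they agree for $\o_{Z_T}$-modules that are flat or killed by $\tau$. Now choose $W\subset M\oplus M'$, so that $W$ is flat. Let $u$ be either of its projections. The cone of $u_0$ is the derived restriction of the cone of $u$. So the formula, applied to $\ker u$ and $\coker u$, gives that $e(u_0)=e(u_\eta)$.
\end{say}

\begin{defn}\label{hf.defn}
A {\it Hilbert function} on an $S$-scheme $V$ is a function $h$ from the points of $V$ to $\Lambda$ such that, for every trait $T\to V$ and every flat model $M$ over $T$,
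$$
h(0)-h(\eta)=\chi\bigl(F_0^{[**]},M_0\bigr)-\chi\bigl(F_\eta^{[**]},M_\eta\bigr).
$$
By (\ref{model.say}.1), the right hand side does not depend on $M$. It is also unchanged by extensions of traits. We note three consequences.
\begin{enumerate}
\item Two Hilbert functions differ by a locally constant function, since every specialization is realized by a trait.
\item Hilbert functions pull back to Hilbert functions. If $V'\to V$ is surjective and either proper or \'etale, then a function on $V$ is a Hilbert function iff its pull-back is. Indeed, every trait in $V$ lifts after an extension.
\item If $E$ is a flat model over $V$, then $v\mapsto\chi(F_v^{[**]},E_v)$ is a Hilbert function.
\end{enumerate}
\end{defn}

\begin{prop}\label{torsor.prop}
Hilbert functions exist \'etale locally on $S$. Thus they form an \'etale $\Lambda$-torsor, and $S$ has a Hilbert function if $H^1_{\et}(S,\z)=0$.
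\end{prop}

Proof. We use the flattening theorem \cite[I.5.2.2]{RG71}. It says that if a coherent sheaf on a scheme of finite type over a Noetherian scheme $V$ is flat over an open set $V^0\subset V$, then its strict transform is flat after a blow-up of $V$ with center disjoint from $V^0$.

Apply this to a coherent extension of $G$, over each reduced irreducible component of $S$. The strict transform changes nothing on $U$, where $G$ is already flat. We get a proper surjection $S'\to S$ with a flat model over $S'$. So $S'$ has a Hilbert function $h'$.

Fix $s\in S$. The zero function is a Hilbert function on $\spec k(s)$, so $h'$ is locally constant on $S'_s$. Replace $S$ by a suitable \'etale neighborhood of $s$. Then $h'|_{S'_s}$ extends to a locally constant function on $S'$ \cite[IV.18.5.19]{EGA}. Subtracting it, we may assume that $h'=0$ on $S'_s$.

The difference of the two pull-backs of $h'$ to $S'\times_SS'$ is locally constant and vanishes over $s$. By properness it vanishes everywhere after we shrink $S$. So $h'$ is the pull-back of a function on $S$, which is a Hilbert function by (\ref{hf.defn}.2). \qed

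\medskip
As in the proof of \cite[Thm.~21]{Kol08}, we order the polynomials $\sum a_im^i\in\Lambda$ lexicographically by
$$
(a_N,\dots,a_n,-a_{n-1},a_{n-2},\dots,a_0).
$$

\begin{lem}\label{trait.lem}
Let $h$ be a Hilbert function on $S$ and $T\to S$ a trait. Then $h(0)\geq h(\eta)$, and equality holds iff $F_T$ has a hull.
\end{lem}

Proof. A hull is a flat model for which both terms in (\ref{hf.defn}) vanish. So equality holds if it exists. For the rest we may assume that $T$ is complete, since this does not affect the existence of a hull (\ref{main.thm}).

We first construct a flat model, following \cite[10.1]{Kol08}. Call a closed subset $B\subset X_T$ {\it small} if $\dim B_\eta\leq n-2$ and $\dim B_0\leq n-1$. Let $F'$ be the image of $F_T$ in the push-forward of $F_\eta^{[**]}$ to $X_T$. It is coherent and flat. Choose a small $B$ outside of which $F'_\eta=F_\eta^{[**]}$ and $F'_0$ has no associated points of dimension $<n$. Let $j$ be the inclusion of $X_T\setminus B$ and set $M:=j_*j^*F'$.

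The set $B$ has codimension $\geq2$ in the closure of each associated point of $F'$. Hence $M$ is coherent \cite[IV.5.11.1]{EGA}. It is flat, and $M_\eta=F_\eta^{[**]}$. Since $M_0\subset j_*j^*F'_0$, all associated points of $M_0$ have dimension $n$. Thus $M$ has depth $\geq 2$ along every small set, and so does $G_T$. On $U_T$, both agree with $F'$ outside a small set. So $M$ is a model.

We have maps of models
$$
F_0^{[**]}\stackrel{a}{\longrightarrow}M_0^{[**]}\stackrel{b}{\longleftarrow}M_0,
$$
where $b$ is injective. Therefore
$$
\delta:=h(0)-h(\eta)=\chi(\ker a)-\chi(\coker a)+\chi(\coker b).
$$
Here $\dim\coker b\leq n-2$. Also $\dim\coker a\leq n-1$, since $F_0\to M_0$ is onto outside $B_0$.

If $\ker a\neq0$, then it has dimension $n$, so $\delta>0$. If $\ker a=0$ and $\coker a\neq0$, then $\dim\coker a=n-1$ by (\ref{basic.lem}.1). So $\delta$ has degree $n-1$ and negative leading coefficient, and again $\delta>0$. If $a$ is an isomorphism, then $\delta=\chi(\coker b)\geq0$. Thus $\delta\geq 0$ in all cases. If $\delta=0$, then $a$ and $b$ are isomorphisms and $F_T\to M$ is a hull. \qed

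\begin{thm}[Decomposition for hulls]\label{lcd.thm}
If $S$ has a Hilbert function $h$, then $\Hull(F)\to S$ is a locally closed decomposition, whose strata are the level sets of $h$.
\end{thm}

Proof. By (\ref{trait.lem}), $h$ is locally constant on $\Hull(F)$. So $\Hull(F)$ is a finite disjoint union of open subschemes $S_p$, with $h=p$ on $S_p$. The level sets of $h$ on $S$ are the images of the $S_p$, hence constructible. By (\ref{trait.lem}), the set $S^{\leq p}:=(h\leq p)$ is stable under generization, hence open.

Let $T\to S^{\leq p}$ be a trait whose generic point lifts to $S_p$. Then $p\geq h(0)\geq h(\eta)=p$. So $F_T$ has a hull and $T$ lifts to $S_p$. Thus $S_p\to S^{\leq p}$ is a proper monomorphism, that is, a closed embedding. \qed

\begin{say}[Proof of (\ref{intro.lcd}.1--3)]
Case (1) follows from (\ref{torsor.prop}) and (\ref{lcd.thm}). So does case (3), using the polarization (\ref{hens.pol.lem}) and the vanishing of $H^1_{\et}(S,\z)$ for Henselian local $S$.

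In case (2), let $L$ be the line bundle, and use the polarization given by $L|_Z$. For models over a field $k$ we have
$$
\chi(M,M')=\chi(X_k,M\otimes L^m)-\chi(X_k,M'\otimes L^m).
$$
Euler characteristics are constant in proper flat families. Hence the polynomials $\chi(X_s,F_s^{[**]}\otimes L^m)$ form a Hilbert function, and (\ref{lcd.thm}) applies. \qed
\end{say}

By (\ref{hf.defn}.3), the conclusion also holds over any $S$ if $Z$ is projective and $G$ extends to a flat coherent sheaf on $X$.

\subsection*{Applications}

By (\ref{basic.lem}.3), hulls make sense on algebraic stacks.

\begin{cor}
$\Hull(F)$ is represented by a surjective monomorphism of finite type in both of the following cases.
\begin{enumerate}
\item $X$ is an algebraic stack, of finite type and universally closed over $S$.
\item $X=\spec_S\bigoplus_{i\geq0}A_i$ with $A_0=\o_S$, and $F$ is graded.
\end{enumerate}
\end{cor}

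Proof. In (1), choose a smooth cover $p:X'\to X$ by an affine scheme, of constant relative dimension. Then $\Hull(F)=\Hull(p^*F)$ and (\ref{rep.thm}.3) holds for $p^*F$. In (2), the set $X_T\setminus\cH(T)$ is ${\mathbb G}_m$-invariant. So its image in $T$ is its preimage under the vertex section, which is closed. \qed

\medskip
Next let $f$ have fibers of pure dimension $n$. Let $Z\subset X$ be closed, of fiber dimension $\leq n-2$, such that $U=X\setminus Z$ is flat over $S$ with Gorenstein fibers. Write $\omega^{[m]}_T$ for the push-forward of $\omega_{U_T/T}^{\otimes m}$ to $X_T$. We call it {\it compatible} if it is coherent, flat over $T$ and commutes with restriction to fibers.

\begin{cor}
\begin{enumerate}
\item Let $S$ be local and Henselian. There is a closed subscheme $S^*\subset S$ such that a local morphism $T\to S$ factors through $S^*$ iff, for every $m\in\z$, the sheaf $\omega_T^{[m]}$ is compatible near the closed fiber.
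\item Let $Z\to S$ be finite, and assume that $f$ is proper or $S$ is normal. For each $m$ there is a locally closed decomposition $S_m\to S$ such that $T\to S$ factors through $S_m$ iff $\omega_T^{[m]}$ is compatible.
\end{enumerate}
\end{cor}

Proof. Let $F_m$ be a coherent extension of $\omega_{U/S}^{\otimes m}$ to $X$. By (\ref{basic.lem}.1), $\omega^{[m]}_T$ is compatible iff $(F_m)_T$ has a hull. Now (2) follows from (\ref{intro.lcd}). For (1), intersect the subschemes given by (\ref{local.thm}) for all the $F_m$. \qed

\subsection*{Bases with nontrivial $\z$-torsors}

We prove the converse part of (\ref{intro.lcd}). The construction uses the line bundle on ${\mathbb G}_m\times S$ attached to a $\z$-torsor, as in \cite{Wei91}.

\begin{say}[A chain of components]\label{chain.say}
Let $\rho:\tilde S\to S$ be a nontrivial \'etale $\z$-torsor and $\sigma$ the generator of the action. Since $\rho$ is \'etale and separated, $\tilde S$ is a locally Noetherian scheme. The torsor is trivial over fields and over normal integral schemes. So $\z$ acts simply transitively on the fibers of $\rho$. Also, each irreducible component of $\tilde S$ is the image of the normalization of a component of $S$, hence quasi-compact. Since $\tilde S\times_S\tilde S=\z\times\tilde S$, a quasi-compact subset meets only finitely many translates of another one.

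Some connected component of $\tilde S$ is fixed by a nontrivial translation, since otherwise $\rho$ would have a section. So there is a chain $K_1,\dots,K_l$ of irreducible components, with $K_i\cap K_{i+1}\neq\emptyset$, whose reduced union $K$ meets a nontrivial translate of itself. Choose one with $l$ minimal and set
$$
K^\circ:=K\setminus\textstyle\bigcup_{k\geq1}\sigma^kK.
$$
This is open in $K$, and $K^\circ\neq K$.

(\ref{chain.say}.1) {\it $K^\circ$ is connected and dense in $K$.}

If $l=1$, then $K^\circ$ contains the generic point of $K$. If $l\geq2$, a point of $K_i\cap K_{i+1}$ lies on both $K_1\cup\dots\cup K_{l-1}$ and $K_2\cup\dots\cup K_l$. By minimality, no nontrivial translate of it lies in $K$. So these points are in $K^\circ$, and the claim follows.

(\ref{chain.say}.2) {\it $\rho:K^\circ\to S$ is not a locally closed embedding.}

Assume that it is, with image $W$. Then $K^\circ\to K\times_SW$ is a section of a separated morphism to $W$, hence closed. By density, $K^\circ=K\cap\rho^{-1}(W)$ as sets. On the other hand, for any $y\in K$, the point $\sigma^iy\in K$ with the smallest $i$ lies in $K^\circ$. So $K\subset\rho^{-1}(W)$ and $K=K^\circ$, a contradiction.
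\end{say}

\begin{say}[The sheaf]
Let $K'$ be the scheme-theoretic closure of a quasi-compact open subscheme of $\tilde S$ that maps onto $S$. It is quasi-compact. After a translation, $\sigma^kK'\cap K=\emptyset$ for all $k\geq0$. The locally finite unions
$$
D_k:=\textstyle\bigcup_{i\geq k}\sigma^i(K\cup K')
$$
form a decreasing sequence of closed subschemes; let $I_k$ be their ideals. Locally on $\tilde S$, we have $I_k=0$ for $k\ll0$ and $I_k=\o$ for $k\gg0$. Hence
$$
\tilde F:=\textstyle\bigoplus_{k\in\z}I_ku^k\subset\o_{\tilde S}[u,u^{-1}]
$$
is a coherent sheaf on $\a^1_{\tilde S}=\spec\o_{\tilde S}[u]$, invertible outside $(u=0)$. Since $\sigma_*I_k=I_{k+1}$, multiplication by $u$ gives an isomorphism $\sigma_*\tilde F\cong\tilde F$. So $\tilde F$ descends to a coherent sheaf $F$ on $\a^1_S$. We take $n=1$.

Let $T\to\tilde S$ be a morphism and $J_k:=I_k\o_T$. A hull of $\tilde F_T$ is a quotient without $u$-torsion that agrees with $\tilde F_T$ outside $(u=0)$. So it can only be $\bigoplus J_ku^k$.

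If this is a hull, then $u$ is injective on its fibers, so its quotient $\bigoplus J_k/J_{k-1}$ by $u$ is flat. Then every $\o_T/J_k$ is flat. That is, $T$ factors through $\coprod_k(D_k\setminus D_{k+1})$. Conversely, if $T$ factors through $D_k\setminus D_{k+1}$, then $\bigoplus J_iu^i=u^{k+1}\o_T[u]$ is a hull. Therefore
$$
\Hull(F)\times_S\tilde S=\textstyle\coprod_k(D_k\setminus D_{k+1}),\quad\mbox{and so}\quad \Hull(F)\cong D_0\setminus D_1.
$$
The latter contains $K^\circ$ as a closed subscheme. By (\ref{chain.say}.1--2), the connected component of $\Hull(F)$ that contains $K^\circ$ is not embedded in $S$. This completes the proof of (\ref{intro.lcd}). \qed
\end{say}

\subsection*{Polarizations over Henselian bases}

An ample line bundle on the closed fiber of a proper morphism need not extend to nearby fibers. The next lemma, used in (\ref{intro.lcd}.3), shows that its Hilbert polynomials do.

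\begin{lem}\label{hens.pol.lem}
Let $(S,s)$ be local and Henselian, $Z\to S$ proper and $L$ an ample line bundle on $Z_s$. Then $Z$ has a polarization.
\end{lem}

Proof. Let $T$ be an integral affine $S$-scheme and $K$ a $T$-flat coherent sheaf on $Z_T$. A {\it spread} of $K$ consists of an integral proper $S$-scheme $V$, a $V$-flat coherent sheaf $\mathcal K$ on $Z_V$, and an $S$-morphism $T\to V$ under which $\mathcal K$ pulls back to $K$.

Spreads exist. Indeed, $K$ descends to a flat sheaf over the spectrum $V^0$ of a finitely generated subalgebra of $\o_T$ \cite[IV.8.5.2, 11.2.6]{EGA}. Take a projective closure of $V^0$, extend the sheaf, and flatten it by a blow-up that does not change $V^0$ \cite[I.5.2.2]{RG71}.

Since $S$ is Henselian, $V_s$ is nonempty and connected \cite[IV.18.5.19]{EGA}. So the Hilbert polynomial of $\mathcal K_v$ with respect to $L$ is the same for all $v\in V_s$. When $T=\spec k$ for a field $k$, we define $\chi(K)$ to be this polynomial.

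We check that $\chi(K)$ is independent of the spread, additive, and satisfies (\ref{pol.defn}.2). Each claim involves finitely many data. So we may assume that $k$ is finitely generated over the residue field of its image in $S$. If that image is $s$, then $\chi$ is the usual Hilbert polynomial.

Otherwise choose a DVR $R$ with fraction field $k$ such that $\spec k\to S$ extends to a local morphism $\spec R\to S$ \cite[II.7.1.7]{EGA}. By properness, $\spec R$ maps to $V$. So $\chi(K)$ is the Hilbert polynomial of the special fiber of a flat extension of $K$ to $Z_R$. This fiber has the same dimension as $K$, which gives (\ref{pol.defn}.2). Let $\tau$ be a uniformizer of $R$. For coherent $E$ on $Z_R$, the class $[E/\tau E]-[\ker\tau|_E]$ in the Grothendieck group of the special fiber is additive in $E$ and vanishes on $\tau$-power torsion sheaves. So it depends only on $E_k$, additively. This proves the other two claims.

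Finally, a spread of $K$ is also a spread of every field extension of $K$, and a spread of a flat family over a trait is a spread of both of its fibers. This gives the rest of (\ref{pol.defn}). \qed

\end{document}
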